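# Two Indices and an Exact Duality for the Reduced Energy Spectrum of Random Matrix Ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keeping every $n$-th level of a Gaussian ensemble with Dyson index $\beta$ gives a reduced spectrum. Rao and Chen proposed, on numerical evidence, that it is to leading order another Gaussian ensemble, with index $\gamma=\frac{n(n+1)}2\beta+n-1$. We prove a corrected joint law for every $\beta$, every $n$ and any number of reduced levels. It involves a second index $g=n^2\beta$, and its error per level is bounded uniformly over all configurations. We also prove an exact duality: every $n$-th level at $\beta=2n'/n$ has the same joint law as every $n'$-th level at $\beta=2n/n'$. This extends Forrester's decimation theorem, the case $n'=1$, to all rational $\beta$. For three or more reduced levels there are no other coincidences. In the bulk limit we obtain two-sided bounds on the joint law, and show that the $n$-th order gap ratio follows the Wigner-like surmise with index $\gamma$ within constant factors.

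## I. Introduction

Random matrix theory describes the level statistics of chaotic quantum systems through one parameter, the Dyson index $\beta$. Short-range correlations are usually read from nearest spacings and their ratios [1,2]. Longer ranges are probed by the $n$-th order spacings $E_{i+n}-E_i$ and by ratios of two adjacent such spacings. Both are well fitted by the nearest-neighbour formulas once $\beta$ is replaced by [3–5]

$$\gamma=\frac{n(n+1)}2\beta+n-1. \tag{1}$$

Rao and Chen [6] proposed a common cause. They conjectured that the reduced spectrum $\{E_i^{(n)}=E_{in}\}$ has, to leading order, the joint law of a Gaussian ensemble with index $\gamma$. They tested this numerically for two and three reduced levels, and predicted that reduced spectra with equal $\gamma$ share their statistics.

The strongest theorem we know on this joint law is due to Forrester [7]. It says that the rescaling is exact at $\beta=2/n$, and it generalizes the classical relation between the GOE and the GSE [1,8]. For other $\beta$, progress has concerned simpler observables. Bhosale [9] derived the tail exponents of the gap ratio in Gaussian ensembles. Deviations from Eq. (1) at large $n$ are reported in Refs. [10,11]. In the bulk, recent work gives the behaviour of correlation functions as points merge [12], the probability of a fixed number of levels in a long interval [13,14], and the structure of a single higher-order spacing law [15].

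Two questions remain. The first is what the joint law looks like when $\beta\ne2/n$. The second is which reduced spectra coincide exactly. Both answers depend on a second index,

$$g=n^2\beta,\qquad \gamma-g=(n-1)\Big(1-\frac{n\beta}2\Big). \tag{2}$$

The law proposed in Ref. [6] must be multiplied by an explicit factor with exponent $g-\gamma$. Two reduced spectra coincide, up to scale, exactly when both indices agree. This gives a new family of identities. For example, every second level at $\beta=3$ has the same joint law as every third level at $\beta=4/3$.

Section II fixes notation and states the results. Section III proves the corrected law, and Sec. IV treats the bulk. Section V proves the duality, and Sec. VI concludes.

## II. The Reduced Energy Spectrum

Write $\Delta(z)=\prod_{a<b}|z_a-z_b|$. The Gaussian ensemble has density proportional to $\Delta(E)^\beta e^{-A\sum E_a^2}$ on $E_1<\dots<E_N$. Take $N=n(M+1)-1$ and keep the levels $x_j=E_{jn}$, $1\le j\le M$. Each of the $M+1$ gaps, including the two unbounded ones, then holds $m=n-1$ ordered hidden levels $y$. The reduced spectrum has density proportional to

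$$Z(x)=\int\Delta(E)^\beta e^{-A\sum_aE_a^2}\,dy. \tag{3}$$

We also allow $A=0$ when $M\ge2$. In that case only the $M-1$ bounded gaps are filled, which gives the integral of Ref. [6] without its Gaussian factor. In both settings Forrester's result (Theorems 1 and 2 of Ref. [7]) reads

$$Z(x)=C\,\Delta(x)^{2n}e^{-nA\sum x_j^2}\qquad\text{at }\beta=2/n. \tag{4}$$

Let $t=(t_i)$ be the solutions of

$$\sum_{j=1}^M\frac1{t-x_j}=\frac{2A}{n\beta}\,t. \tag{5}$$

There is exactly one in each filled gap. For $A=0$ they are the critical points of $\prod_j(u-x_j)$.

**Theorem 1 (joint law).** For all $n,M\ge1$, $\beta>0$, $A\ge0$ and all $x_1<\dots<x_M$,

$$Z(x)=C\,\Delta(x)^{\gamma}\,\Delta(t)^{g-\gamma}\,e^{-nA\sum x_j^2}\,e^{R(x)},\qquad |R(x)|\le K\Big|\beta-\frac2n\Big|M. \tag{6}$$

Here $C>0$ is independent of $x$. The constant $K$ depends only on $n$ and $\beta$, and is bounded for $\beta$ in compact subsets of $(0,\infty)$.

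The bulk limit of the Gaussian ensemble is the $\mathrm{Sine}_\beta$ process [16], which we scale to unit mean spacing. Start from a typical level $x_1=0$ and keep every $n$-th level after it. Let $P_\infty(x)$ be the density of $(x_2,\dots,x_M)$, put $L=x_M-x_1$, and define $t$ with $A=0$.

**Theorem 2 (bulk law).** For $n\ge1$, $M\ge2$ and $\beta>0$,

$$P_\infty(x)=\Delta(x)^\gamma\,\Delta(t)^{g-\gamma}\exp\Big[-\frac{\beta\pi^2L^2}{16}+O(1+L)\Big] \tag{7}$$

for almost every $x$. The implied constant depends only on $\beta$, $n$ and $M$.

**Theorem 3 (duality).** Consider two reduced spectra with $M$ levels and parameters $(\beta,n,A)$ and $(\beta',n',A')$, where $n\ne n'$ and $A,A'>0$. They have the same joint law if

$$\beta=\frac{2n'}n,\qquad \beta'=\frac{2n}{n'},\qquad nA=n'A'. \tag{8}$$

For $M\ge3$ these conditions are also necessary.

Taking $n'=1$ shows that, for $n\ge2$ and $M\ge3$, the reduced spectrum is a Gaussian ensemble only at $\beta=2/n$.

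## III. Scaling of $P(\{E_i^{(n)}\})$

Theorem 1 is trivial for $n=1$, so let $n\ge2$. We compare $Z$ with the solvable case (4). The difference is governed by the entropy of the hidden levels, which we estimate by showing that they stay close to the points $t_i$.

### A. Reduction to an entropy

Fix $x$ and $\omega=2A/\beta$, and put

$$H=\frac\omega2\sum_aE_a^2-\log\Delta(E),\qquad f(b)=\log\int e^{-bH}dy .$$

The integral converges for all $b>0$, so $f$ is smooth, and $f(\beta)=\log Z$. The probability density $e^{-bH-f(b)}$ has entropy $S(b)=f-bf'$. Hence $(f/b)'=-S/b^2$, and integrating from $2/n$ to $\beta$ gives

$$\log Z=\frac{n\beta}2f(2/n)+\Big(1-\frac{n\beta}2\Big)\bar S. \tag{9}$$

Here $\bar S$ is the average of $S(b)$ between $2/n$ and $\beta$ with weight $b^{-2}$. By Eq. (4), the first term equals $g\log\Delta(x)-nA\sum x_j^2$ plus a constant.

### B. Localization of the hidden levels

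Let

$$U(u)=\frac{\omega u^2}{2n}-\sum_j\log|u-x_j| .$$

In each filled gap $U'$ increases from $-\infty$ to $+\infty$ and vanishes at $t_i$. Define $\ell_i=U''(t_i)^{-1/2}$, so that $|t_i-x_j|\ge\ell_i$ for all $j$.

**Lemma.** Write the hidden levels of one gap as $y_a=t_i+\ell_iv_a$, and let $\|v\|=\sum_a|v_a|$. Under the weight $e^{-bH}$, given any positions of the hidden levels in the other gaps, the density of $v$ is at most $Be^{-b\|v\|/8}$. The constant $B\ge1$ depends only on $n$ and, continuously, on $b$.

*Proof.* Call the gap $(x_-,x_+)$, drop the index $i$, and set $1/\infty=0$. The conditional density is proportional to $\Delta(y)^b\prod_ae^{-bW(y_a)}$, where

$$W(u)=\frac{\omega u^2}2-\sum_j\log|u-x_j|-\sum_c\log|u-y_c|$$

and $c$ runs over the hidden levels of the other gaps. Each such gap holds $m$ levels. Their contributions to $W'$ and $W''$ are bounded by moving them to the endpoint of that gap nearer to $u$, or to the farther one. Summing over the gaps gives

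$$-\frac m{x_+-u}\le W'-nU'\le\frac m{u-x_-},\qquad 0<W''\le nU''. \tag{10}$$

Let $u=t+\ell v$ lie in the gap, and put $w(v)=W(u)-W(t)$. Then $w$ is convex, and $|w'(0)|\le m$ by Eq. (10).

For $|v|\le\frac12$ we have $|u-x_j|\ge\frac12|t-x_j|$. Therefore $w''\le4n$ there, and $w\le n$.

For any $v>0$ we have $|u-x_j|\le(1+v)|t-x_j|$. Thus $\ell^2U''(u)\ge(1+v)^{-2}$, and integration gives $\ell U'(u)\ge v/(1+v)$. Every term of $U'$ is nondecreasing and $U'(t)=0$, so also

$$U'(u)\ge\frac1{x_+-u}-\frac1{x_+-t}.$$

With Eq. (10) this gives $W'(u)\ge U'(u)-m/(x_+-t)$. If $v\ge2n$, then $x_+-t>2n\ell$, and so

$$w'(v)\ge\frac v{1+v}-\frac m{2n}\ge\frac14 .$$

The same argument applies on the left. Together with $w(v)\ge-m|v|$, it yields $w(v)\ge|v|/4-2n^2$ throughout the gap.

The unnormalized density of $(v_a)$ is therefore at most $\Delta(v)^be^{-b\|v\|/4+2bmn^2}$. Its integral is at least $e^{-bmn}$ times the integral of $\Delta(v)^b$ over ordered points of $(-\frac12,\frac12)$. Since $\Delta(v)e^{-\|v\|/8}$ is bounded, the lemma follows. ∎

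### C. Proof of Theorem 1

Let $G\le2M$ be the number of filled gaps, and put $c=b/8$. Let $\rho$ be the joint density of all $mG$ rescaled variables, and $S_0$ its entropy.

Conditioning on only some of the other gaps averages the densities in the lemma, so the same bound holds. The chain rule then gives $\rho\le B^Ge^{-c\|v\|}$, and hence

$$S_0\ge-G\log B+c\langle\|v\|\rangle .$$

Gibbs' inequality, with reference density $(c/4)^{mG}e^{-c\|v\|/2}$, gives

$$S_0\le mG\log(4/c)+\tfrac c2\langle\|v\|\rangle .$$

Together these imply $-G\log B\le S_0\le G\log B+2mG\log(4/c)$. Undoing the rescaling,

$$S(b)=m\sum_i\log\ell_i+O(M), \tag{11}$$

uniformly in $x$ and $\omega$, and for $b$ in compact subsets of $(0,\infty)$.

It remains to compute $\prod_i\ell_i$. Let $X(u)=\prod_j(u-x_j)$. Then $U'=\Pi/X$, where $\Pi=\frac\omega nuX-X'$ has the zeros $t_i$ and a leading coefficient independent of $x$. Up to constant factors,

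$$\prod_i|\Pi'(t_i)|\propto\Delta(t)^2,\qquad \prod_i|X(t_i)|\propto\prod_j|\Pi(x_j)|=\Delta(x)^2 .$$

Since $U''(t_i)=\Pi'(t_i)/X(t_i)$, we get $\prod_i\ell_i\propto\Delta(x)/\Delta(t)$. Inserting this and Eq. (11) into Eq. (9), and using Eq. (2), proves Eq. (6). ∎

### D. Clusters and the three-level case

Place $k$ consecutive reduced levels at $x_*+\delta v_j$, with distinct $v_j$, keep the others fixed, and let $\delta\to0$. Then $\delta^{1-k}\Pi(x_*+\delta v)$ tends to a nonzero multiple of the derivative of $\prod_j(v-v_j)$. So $k-1$ of the $t_i$ lie at mutual distances of order $\delta$, while the others converge to interior points of the remaining gaps. Writing $\asymp$ for equality within constant factors, Eq. (6) gives

$$Z\asymp\delta^{\,(k-1)\gamma+\frac12(k-1)(k-2)g}. \tag{12}$$

A pair repels with exponent $\gamma$, as proposed in Ref. [6]. A triple has exponent $2\gamma+g$ rather than $3\gamma$, so the proposed law is off by an unbounded factor unless $\beta=2/n$. This also holds in the convention of Ref. [6], whose integral is comparable on bounded sets to the case $A=0$.

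The remainder $R$ can be very small. Take $\beta=n=2$, $A=0$ and $x=(-a,0,b)$, so that $\gamma=7$ and $g=8$. The moments $\mu_j=\int_0^by^jX(y)^2dy$ are

$$\mu_0=\frac{b^5(7a^2+7ab+2b^2)}{210},\quad \mu_1=\frac{b^6(14a^2+16ab+5b^2)}{840},\quad \mu_2=\frac{b^7(12a^2+15ab+5b^2)}{1260}.$$

Let $\nu_j$ be the same expressions with $a$ and $b$ exchanged, and put $\sigma=ab/(a+b)^2\le\frac14$. Then

$$Z=\Delta(x)^2(\nu_0\mu_2+2\nu_1\mu_1+\nu_2\mu_0)=\frac{(ab)^7(a+b)^8}{7560}\Big(1-\frac\sigma2-\frac{4\sigma^2}{35}-\frac{\sigma^3}{28}\Big).$$

Since $\Delta(t)=\frac23(a+b)\sqrt{1-\sigma}$, the factor $e^R$ is proportional to the last bracket divided by $\sqrt{1-\sigma}$. Comparing power series shows that this quotient increases, from $1$ to less than $1.0015$. Here the corrected law is accurate to $0.15\%$ on all configurations.

The example also shows that the factor $M$ in Eq. (6) cannot be improved in general. If $\lfloor M/3\rfloor$ disjoint triples of consecutive reduced levels shrink to points, then $Z$, $\Delta(x)$ and $\Delta(t)$ all factorize. So $R$ tends to a constant plus the sum of the nonconstant three-level remainders.

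## IV. Level Spacings and Gap Ratios in the Bulk

Put $\phi(L)=\beta\pi^2L^2/16$. We show that the spacings of $k$ consecutive bulk levels, with span $\Lambda=E_k-E_1$, have density

$$\Delta(E)^\beta\,e^{-\phi(\Lambda)+O(1+\Lambda)}. \tag{13}$$

Theorem 2 then follows by taking $k=n(M-1)+1$ and integrating out the hidden levels with Theorem 1 at $A=0$.

We may assume $k$ is even. The odd case follows by integrating over the last spacing $s$ of $k+1$ levels, keeping only $1\le s\le2$ for the lower bound. Below, $K$ denotes constants depending on $\beta$ and $k$.

### A. Tail estimates

Let $\mathcal E(j;L)$ be the probability that an interval of length $L$ holds exactly $j$ levels. For fixed $j$ there are constants $c_j>0$ and $a_j$ such that, as $L\to\infty$,

$$\mathcal E(j;L)\sim c_jL^{a_j}\exp\big[-\phi(L)+(\beta j+\tfrac\beta2-1)\tfrac{\pi L}2\big].$$

This is proved in Ref. [13] for $j=0$ and in Theorem 1.2 of Ref. [14] for $j\ge1$.

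A single spacing $s$ satisfies $\mathcal E(0;L)=\int_L^\infty\Pr(s>u)\,du$. Hence $\Pr(s>L)\ge\mathcal E(0;L)-\mathcal E(0;L+1)$.

Next, $\Pr(\Lambda\ge L+1)$ is the mean number of levels in $[-1,0)$ whose $(k-1)$-th successor is at least $L+1$ away. There are fewer than $k$ such levels, and there are none unless $(0,L)$ holds at most $k-2$ levels. Therefore, for all $L\ge0$,

$$\Pr(s>L)\ge e^{-\phi(L)-K(1+L)},\qquad \Pr(\Lambda\ge L)\le e^{-\phi(L)+K(1+L)}. \tag{14}$$

### B. A comparison on the circle

Put $N$ levels on a circle of length $N$, with weight $\Delta_N^\beta$. Here $\Delta_N$ is the product of the pairwise distances $d(u)=\frac N\pi|\sin\frac{\pi u}N|$. This ensemble converges to $\mathrm{Sine}_\beta$ [17]. All these processes have unit intensity, so the laws seen from a typical level converge too [18].

The spacings of $k$ consecutive levels have density $\Delta_N(E)^\beta F_N(E)$, where

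$$F_N(E)=\int\mathbf 1\{\text{no }z_c\in[E_1,E_k]\}\,e^{\beta\sum_aV(E_a)}\,d\mu(z),\qquad V(u)=\sum_c\log d(u-z_c).$$

The measure $\mu$ on the other $N-k$ levels is invariant under rotations and reflections. The function $\log d$ is concave on $(0,N)$. Fixing $E_1=0$, ordering the $z_c$ and applying Prékopa's theorem [19] shows that $F_N$ is log-concave in the spacings. Log-concavity is used in a similar way in Refs. [14,20].

We claim that

$$F_N(E)\ge F_N(E')\quad\text{whenever}\quad E_k-E_1\le E'_{k/2+1}-E'_{k/2}. \tag{15}$$

To see this, define

$$\Phi(a)=\int\mathbf 1\{\text{no }z_c\in[-a,a]\}\,e^{\frac{\beta k}2[V(a)+V(-a)]}\,d\mu .$$

On an empty interval $[-a,a]$, the function $V(u)+V(-u)$ is concave and even, so it is nonincreasing in $|u|$. Hence $\Phi$ is nonincreasing.

Translate $E$ so that $E_k=-E_1=a$. Averaging the integrand of $F_N(E)$ with its reflection, and using the arithmetic–geometric mean inequality, gives $F_N(E)\ge\Phi(a)$.

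Translate $E'$ so that its two halves have centres of mass $\pm a'$. Then $a'\ge a$, and Jensen's inequality gives $F_N(E')\le\Phi(a')$. This proves Eq. (15).

### C. Proof of Eq. (13)

Let $\kappa=k-1+\beta k(k-1)/2$, and let $L$ be an integer.

*Lower bound.* Let $E$ have span at most $L$. By Eq. (15) and $d(u)\le|u|$,

$$\Pr\nolimits_N(\text{middle spacing}>L,\ \Lambda<T)\le T^\kappa F_N(E).$$

Take $T=2L+T_0$. By Eq. (14), a large fixed $T_0$ makes $\Pr(\Lambda\ge T)\le\frac12\Pr(s>L)$ for every $L$. So for large $N$, uniformly in such $E$, we have $F_N(E)\ge e^{-\phi(L)-K(1+L)}$.

*Upper bound.* Let $E$ have span in $[L,L+1]$, and put $\eta=1/(L+2)$. Let $D$ range over configurations with all spacings in $[\frac1{2k},\frac1k]$. The lower bound gives $F_N(D)\ge c$ for a constant $c\in(0,1)$. By log-concavity,

$$F_N\big((1-\eta)E+\eta D\big)\ge c\,F_N(E)^{1-\eta}.$$

These configurations fill a volume $(\eta/2k)^{k-1}$. Their spacings are at least $\eta/2k$, and their span is at least $L-1$. Thus, for large $N$,

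$$c\,(\eta/4k)^\kappa F_N(E)^{1-\eta}\le\Pr\nolimits_N(\Lambda\ge L-1).$$

Since $\frac12\le1-\eta<1$, Eq. (14) gives $F_N(E)\le e^{-\phi(L)+K(1+L)}$.

On any bounded set, both bounds hold uniformly for large $N$, and $\Delta_N/\Delta\to1$ uniformly. The bounds therefore pass to the weak limit. This proves Eq. (13) and Theorem 2. ∎

### D. Spacing and ratio distributions

For $M=2$, the $n$-th order spacing $s=L/n$ has density $s^\gamma\exp[-g\pi^2s^2/16+O(1+s)]$. Its two ends are governed by different indices, in agreement with Refs. [12,14].

For $M=3$, write the two spacings as $s$ and $rs$, and put $\varrho=s\sqrt{1+r+r^2}$. Then $\Delta(x)=s^3(r+r^2)$, $\Delta(t)=\frac23\varrho$ and $\varrho\le L\le2\varrho$. Multiply Eq. (7) by the Jacobian $s$ and integrate over $s$, using $\varrho$ as the variable. This gives

$$P(r)\asymp\frac{(r+r^2)^\gamma}{(1+r+r^2)^{1+3\gamma/2}},\qquad0<r<\infty, \tag{16}$$

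with constants depending only on $\beta$ and $n$.

So the rule of Ref. [5] holds within constant factors in the infinite system, for every $\beta$. The correction $\Delta(t)^{g-\gamma}$ depends only on the radial variable $\varrho$, which is integrated out. This is why the ratio formula shows no trace of the second index.

## V. Higher-order Reduced Spectra and Their Coincidences

Reducing by $n$ and then by $k$ is the same as reducing by $nk$. The indices therefore transform as

$$(\gamma,g)\mapsto\Big(k\gamma+\tfrac{k(k-1)}2g+k-1,\ k^2g\Big).$$

The rule in Ref. [6] has $\gamma$ in place of $g$. For $\beta=n=k=2$ it gives $22$, whereas the true repulsion exponent is $23$.

We now prove Theorem 3.

### A. Necessity

If two reduced spectra with $M\ge3$ have the same law, Eq. (12) with $k=2,3$ gives $\gamma=\gamma'$ and $g=g'$. Since $\gamma=\frac g2+\frac g{2n}+n-1$, we get

$$(n-n')\Big(1-\frac g{2nn'}\Big)=0 .$$

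Thus $g=2nn'$, which gives the first two conditions in Eq. (8). Changing $A'$ rescales the spectrum, so the third follows once sufficiency is proved.

Equal $\gamma$ alone is not enough. For instance, $(\beta,n)=(\frac13,3)$ has $\gamma=4$ but $g=3$, so it differs from the GSE.

### B. A more general identity

The proof of sufficiency combines two known tools. One is the root-of-unity cancellation in Lemma 1 of Ref. [7]. The other is the Coulomb gas representation of conformal blocks, which depend only on conformal weights and the central charge [21]. Asymptotic gap formulas are known to have a related symmetry under $\beta\to4/\beta$ [22]. We have not found the exact identity in the literature, apart from the cases implied by Ref. [7].

Let $p,q$ be coprime positive integers, and put

$$\epsilon=\sqrt{2q/p},\qquad\epsilon'=\sqrt{2p/q},\qquad Q=\epsilon-\epsilon',\qquad h(c)=\tfrac12c(c-Q).$$

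Choose numbers $\lambda_j>|Q|/2$, and give $x_j$ the charge $\alpha_j=\lambda_j+Q/2$. Put $m=p-1$ ordered points $y$ of charge $\epsilon$ in each bounded gap. With $z_a$ running over all points and $c_a$ their charges, define

$$Y(x;\lambda)=\int\prod_{a<b}|z_a-z_b|^{c_ac_b}\,dy .$$

Define $Y'$ by exchanging $p$ and $q$, which replaces $Q$ by $-Q$.

**Proposition.** The ratio $Y(x;\lambda)/Y'(x;\lambda)$ does not depend on $x$.

Three facts drive the proof.

1. The hidden points have weight $h(\epsilon)=1$.
2. The weights $h_j=h(\alpha_j)=\lambda_j^2/2-Q^2/8$ are the same for $Y$ and $Y'$.
3. The first gap, with its endpoints, has total charge $\alpha=\alpha_1+\alpha_2+m\epsilon=\lambda_*+Q/2$. Here $\lambda_*=\lambda_1+\lambda_2+\sqrt{2pq}-\frac12(\epsilon+\epsilon')$ is the same for $Y$ and $Y'$, and it exceeds $|Q|/2$ because both total charges are positive.

All exponents are positive. Each integrand below therefore vanishes on the boundary of its ordered domain and has integrable first derivatives. Consequently total derivatives integrate to zero, $\partial/\partial x_j$ commutes with integration, and contours may be deformed with their endpoints fixed.

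We argue by induction on $M$. For $M=2$, scaling shows that both $Y$ and $Y'$ are proportional to $(x_2-x_1)^{h(\alpha)-h_1-h_2}$. Now let $M\ge3$, and translate so that $x_1=0$. By continuity in $\lambda_1$, we may exclude countably many values of $\lambda_*$.

**Step 1: replace the second gap by a circle.** Call $x_1$, $x_2$ and the points between them *inner*, and all other points *outer*. Move the $m$ points of the second gap to $y_b=x_3e^{i\theta_b}$, with $0<\theta_1<\dots<\theta_m<2\pi$. Use the following branches:

- $\arg(y_b-z)\in(0,2\pi)$ for inner $z$;
- $\arg(y_b-y_{b'})\in(-\frac\pi2,\frac{3\pi}2)$ for $b<b'$;
- the principal branch for powers of $w-y_b$, with real $w\ge x_3$.

We claim that the new integral equals $c_*Y$, where

$$c_*=\prod_{j=0}^{m-1}\big(e^{2\pi i\epsilon\alpha}\zeta^j-1\big),\qquad\zeta=e^{2\pi iq/p}. \tag{17}$$

For $p=1$ there is nothing to prove. Otherwise $\zeta$ is a primitive $p$-th root of unity. Flatten the circle through ellipses onto the two sides of $[0,x_3]$. In the limit, the integrand is the positive real integrand times a phase.

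The moving points in $[0,x_3]$ now have three types: upper side, original first gap, and lower side, ranked in that order. Fix the number of points of each type in each of the two gaps. The phase is then a constant times $\zeta^\iota$, where $\iota$ counts the pairs in which the higher-ranked type lies to the left.

Suppose $j$ upper and $j'$ lower points lie in the first gap. Summing over the orderings of types there gives the Gaussian multinomial

$$\frac{[m+j+j']!}{[m]!\,[j]!\,[j']!},\qquad [l]=\frac{1-\zeta^l}{1-\zeta}.$$

If $j+j'\ge1$, the numerator contains $[p]=0$. The denominator is nonzero because $m,j,j'<p$. So only configurations with all $m$ circle points in the second gap survive.

Suppose $l$ of these lie on the lower side. The orientation contributes $(-1)^{m-l}$, and each lower point contributes $e^{2\pi i\epsilon\alpha}$. Each pair of lower points contributes $\zeta$, and the orderings of types contribute a Gaussian binomial. The total is

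$$\sum_{l=0}^m(-1)^{m-l}e^{2\pi il\epsilon\alpha}\zeta^{l(l-1)/2}\frac{[m]!}{[l]!\,[m-l]!}=c_*,$$

by the $q$-binomial theorem. This proves the claim. We exclude the countably many $\lambda_*$ for which $c_*=0$.

**Step 2: separate inner and outer points.** Let $I_{\rm in}$ be the product over inner pairs. Let $I_{\rm out}$ be the integrand of the outer points in the presence of a single charge $\alpha$ at $0$. The remaining factor is

$$\prod_{z\text{ inner}}\ \prod_{w\text{ outer}}(1-z/w)^{c_zc_w}=\exp\Big(-\sum_{k\ge1}\frac{P_kP_{-k}}k\Big),$$

where $P_k=\sum_zc_zz^k$ and $P_{-k}=\sum_wc_ww^{-k}$. Its expansion by degree in the inner variables converges uniformly, because $|z|\le x_2<x_3\le|w|$.

Consider polynomials $f$ in variables $\xi_1,\xi_2,\dots$, with $\deg\xi_k=k$. Define a formal series $\psi$ and a linear functional $\chi$ by

$$\psi=\int I_{\rm in}\,e^{\sum_kP_k\xi_k/k}\,dy_{\rm in},\qquad \chi(f)=\int I_{\rm out}\,f\big|_{\xi_k=-P_{-k}}\,dy_{\rm out}.$$

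If $\psi_d$ is the part of degree $d$, then $c_*Y=\sum_d\chi(\psi_d)$.

The lowest terms are smaller instances of $Y$. We have $\psi_0=Y_{\rm in}$ and, by the computation of Step 1, $\chi(1)=c_*Y_{\rm out}$, where

$$Y_{\rm in}=Y(0,x_2;\lambda_1,\lambda_2),\qquad Y_{\rm out}=Y(0,x_3,\dots,x_M;\lambda_*,\lambda_3,\dots,\lambda_M).$$

**Step 3: integrate by parts.** Set $a_0=\alpha$, and for $k\ge1$ set $a_{-k}=\xi_k$ and $a_k=k\,\partial/\partial\xi_k$. The operators

$$L_k=\frac12\sum_{j\in\mathbb Z}:\!a_ja_{k-j}\!:-\frac Q2(k+1)a_k$$

represent the Virasoro algebra with central charge $1-3Q^2$ [21,23]. The constant polynomial $1$ is a highest weight vector of weight $h(\alpha)$.

For a point $z$ of charge $c$, put $\mathcal D_k^z=z^{k+1}\partial_z+(k+1)h(c)z^k$. Let $k\ge1$ and $P_0=\alpha$. Both $L_k$ and $\sum_{z\text{ inner}}\mathcal D_k^z$ multiply the integrand of $\psi$ by

$$\sum_{j\ge1}\xi_jP_{k+j}+\frac12\sum_{j=0}^kP_jP_{k-j}-\frac Q2(k+1)P_k .$$

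Likewise, at $\xi_j=-P_{-j}$, both $I_{\rm out}L_{-k}f$ and $-\sum_{w\text{ outer}}\mathcal D^w_{-k}(I_{\rm out}f)$ equal

$$I_{\rm out}\Big[-\sum_{j\ge1}jP_{-k-j}\frac{\partial}{\partial\xi_j}-\alpha P_{-k}+\frac12\sum_{j=1}^{k-1}P_{-j}P_{j-k}+\frac Q2(1-k)P_{-k}\Big]f .$$

For a hidden point, $\mathcal D_{\pm k}$ is a total derivative because $h(\epsilon)=1$. The term belonging to $x_1=0$ vanishes. After integration we obtain

$$L_k\psi=\mathcal D_k^{x_2}\psi,\qquad\chi(L_{-k}f)=-\sum_{j\ge3}\mathcal D_{-k}^{x_j}\chi(f). \tag{18}$$

**Step 4: compare the two expansions.** For a partition $I=(i_1,\dots,i_r)$, write $L_{-I}=L_{-i_1}\cdots L_{-i_r}$ and $L_I=L_{i_r}\cdots L_{i_1}$. For partitions $I,J$ of $d$, the numbers $\Gamma_{JI}=L_JL_{-I}1$ form the Kac matrix. It depends only on $h(\alpha)$ and $Q^2$, and its determinant is a nonzero polynomial in $h(\alpha)$ [23].

After excluding countably many $\lambda_*$, all these matrices are invertible. The vectors $L_{-I}1$ are then independent, and by a dimension count they form a basis in degree $d$. Hence

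$$\psi_d=\sum_{|I|=|J|=d}(L_{-I}1)\,(\Gamma^{-1})_{IJ}\,L_J\psi_d .$$

Apply $\chi$, use Eq. (18) repeatedly, and cancel $c_*$. The result is

$$Y=\sum_{d\ge0}\ \sum_{|I|=|J|=d}(\mathcal A_IY_{\rm out})\,(\Gamma^{-1})_{IJ}\,(\mathcal B_JY_{\rm in}), \tag{19}$$

where $\mathcal A_I$ and $\mathcal B_J$ are differential operators in the $x_j$ determined by the weights $h_j$ alone.

By facts 2 and 3, Eq. (19) holds for $Y'$ with the same operators and the same matrices. By induction, $Y_{\rm in}/Y'_{\rm in}$ and $Y_{\rm out}/Y'_{\rm out}$ are constants. So $Y/Y'$ is constant, and the proposition is proved. ∎

### C. Sufficiency

First let $(n,n')=(p,q)$ be coprime. Take $\lambda_j=\frac12(\epsilon+\epsilon')$ for $1\le j\le M$. Then $x_j$ has charge $\epsilon=\sqrt\beta$ in $Y$ and charge $\epsilon'=\sqrt{\beta'}$ in $Y'$, like the hidden points.

Add two further fixed points at $\pm T$, each with $\lambda=\nu T^2$, where $\nu>0$. The integrand of $Y$ is then proportional to

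$$\Delta(E)^\beta\prod_a(1-E_a^2/T^2)^{\epsilon(\nu T^2+Q/2)} .$$

This is a Jacobi ensemble of $p(M+1)-1$ levels, and $Y'$ gives one of $q(M+1)-1$ levels. By the proposition, their reduced spectra have the same law.

As $T\to\infty$, dominated convergence turns these into Gaussian ensembles with $A=\epsilon\nu$ and $A'=\epsilon'\nu$. Since $p\epsilon=q\epsilon'$, this is the condition $nA=n'A'$.

Finally, let $(n,n')=(kp,kq)$. Apply the coprime case with $k(M+1)-1$ reduced levels, and then keep every $k$-th of them. This completes the proof of Theorem 3. ∎

## VI. Conclusion and Discussion

The reduced spectrum carries two indices. The index $\gamma$ of Ref. [6] governs the repulsion of neighbouring levels and fixes the gap ratio distribution within constant factors. The index $g=n^2\beta$ appears in clusters of three or more levels and in large spacings. For $n\ge2$ the two agree only at Forrester's point $\beta=2/n$.

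The pair $(\gamma,g)$ also classifies reduced spectra of three or more levels, up to scale. Every rational $\beta\ne2$ is linked to $4/\beta$ by exact identities between reduced spectra, and no irrational $\beta$ takes part in any.

Theorem 3 is exact, while Theorems 1 and 2 are two-sided estimates whose constants we have not optimized. In particular, Eq. (16) does not assert that the surmise is numerically accurate at large $n$, where deviations are known [10,11]. It remains open to find the sharp size of the remainder in Eq. (6), and to explain the duality by a matrix construction.
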